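\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\uT}{\underline{T}}
\newcommand{\uY}{\underline{Y}}
\newcommand{\uM}{\underline{M}}
\newcommand{\ut}{\underline{t}}
\newcommand{\ud}{\underline{d}}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Pol}{Pol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
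\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title[Integral Hilbertianity beyond Krull domains]{Integral Hilbertianity beyond Krull domains and the polynomial Schinzel hypothesis over Hilbertian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Behajaina, D\`ebes and K\"onig proved that Hilbertian Krull domains are integrally Hilbertian, and that polynomial rings over integrally Hilbertian rings satisfy the Schinzel Hypothesis. We replace the first result by a necessary and sufficient condition for a stronger specialization property. It applies to every domain integral over a Noetherian, Krull or valuation domain, and to every ring of algebraic numbers. We also show that the Hilbertian assumption becomes automatic once an element of a prime of height at least $2$ is inverted; this comes from a version of Weissauer's theorem for rings. Finally, we prove the polynomial Schinzel Hypothesis over every Hilbertian ring, for prime as well as irreducible values, with a degree bound that is optimal for one parameter and one variable.
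\end{abstract}

\maketitle

\section{Introduction}

Hilbert's irreducibility theorem provides specializations of a polynomial that remain irreducible over a field. Over a ring $\cZ$, constant factors count too. Building on \cite{BDKN22}, Behajaina, D\`ebes and K\"onig \cite{BDK25} call $\cZ$ \emph{integrally Hilbertian} when both kinds of factors can be avoided. Their Theorems 1.3 and 1.7 are the implications
\[
\text{$\cZ$ Hilbertian and Krull}\ \Longrightarrow\ \text{$\cZ$ integrally Hilbertian}\ \Longrightarrow\ \text{$\cZ[Y_1,\dots,Y_n]$ Schinzel ring}.
\]
For rings of integers of global fields, the first has since been refined to a positive density statement \cite{BDW26}.

We improve on each of the three assumptions. Theorems \ref{thm:main} and \ref{thm:local} replace ``Krull'' by an exact criterion on a much larger class of rings. Theorem \ref{thm:weissauer} removes ``Hilbertian'' in dimension at least $2$, after one element is inverted. Theorem \ref{thm:schinzel} removes ``integrally'' from the second implication.

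\subsection{Strongly integrally Hilbertian rings}
Let $\cZ$ be a domain with fraction field $\cQ$, and let $\uT=(T_1,\dots,T_k)$ and $\uY=(Y_1,\dots,Y_n)$ be indeterminates, with $k,n\geq 1$ arbitrary. We say that $a\in\cQ^\times$ \emph{divides} a polynomial $P$ if $P/a$ has coefficients in $\cZ$. It is a \emph{fixed divisor} of $P\in\cZ[\uT,\uY]$ if it divides $P(\ut,\uY)$ for all $\ut\in\cZ^k$. Unlike \cite{BDK25}, we allow units and elements outside $\cZ$ here.

\begin{defn}\label{def:main}
A \emph{Hilbert family} is a list $P_1,\dots,P_s\in\cZ[\uT,\uY]$ of polynomials, irreducible in $\cQ[\uT,\uY]$ and of positive degree in $\uY$. Write $P$ for their product and $H$ for the set of $\ut\in\cZ^k$ at which every $P_i(\ut,\uY)$ is irreducible in $\cQ[\uY]$. The ring $\cZ$ is
\begin{itemize}
\item[(a)] \emph{Hilbertian} if $H$ is Zariski-dense for every Hilbert family;
\item[(b)] \emph{integrally Hilbertian} if, whenever no nonunit of $\cZ$ is a fixed divisor of $P$, the $\ut\in H$ such that no nonunit of $\cZ$ divides $P(\ut,\uY)$ are Zariski-dense;
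\item[(c)] \emph{strongly integrally Hilbertian} if, for every Hilbert family, the $\ut\in H$ such that every divisor $a\in\cQ^\times$ of $P(\ut,\uY)$ is a fixed divisor of $P$ are Zariski-dense.
\end{itemize}
\end{defn}

Properties (a) and (b) are those of \cite{BDK25}; in characteristic $p$, the polynomial $Y^p-T$ shows that (a) forces $\cQ$ to be imperfect. Property (c) implies both. It makes no assumption on fixed divisors, and says that specialization need not create any others.

Our criterion involves the following finiteness condition.
\begin{itemize}
\item[(F)] \emph{For each prime power $q$ there is a finite set $\Sigma_q\subset\cZ$ such that every $a\in\cQ^\times$ dividing $\sigma^q-\sigma$ for all $\sigma\in\Sigma_q$ divides $t^q-t$ for all $t\in\cZ$.}
\end{itemize}
It holds if $\cZ$ is Noetherian. It also holds if $\cZ$ has no finite residue field, since the elements $t^q-t$ then generate the unit ideal.

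Call $\cZ$ \emph{admissible} if its integral closure is an \emph{ind-Krull domain} (Definition \ref{def:indkrull}). By Remark \ref{rmk:examples}, this includes all subrings of $\overline\Q$, and all domains integral over a Noetherian domain, a Krull domain, a valuation ring or, more generally, a domain of Krull type.

\begin{thm}\label{thm:main}
An admissible domain is strongly integrally Hilbertian if and only if it is Hilbertian, is integrally closed and satisfies {\rm (F)}.
\end{thm}

The three conditions are necessary for every domain. Without admissibility they do not even imply integral Hilbertianity (Example \ref{exa:bezout}).

The conclusion of \cite[Theorem 1.3]{BDK25} extends to all localizations of $\cZ$. In the main cases, we can say exactly which rings satisfy that conclusion.

\begin{thm}\label{thm:local}
Assume that $\cZ$ is Noetherian, or is the integral closure of a domain of Krull type in a normal algebraic extension of its fraction field, possibly trivial or infinite. The following are equivalent.
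\begin{itemize}
\item[(i)] $\cZ$ is strongly integrally Hilbertian.
\item[(ii)] $\cZ$ and all its localizations are integrally Hilbertian.
\item[(iii)] $\cZ$ is Hilbertian and integrally closed, and each $\cZ_\fp$ that is a valuation ring with finite residue field has a principal maximal ideal.
\end{itemize}
\end{thm}

Hilbertian Krull domains satisfy (iii), so we recover \cite[Theorem 1.3]{BDK25}, and obtain a converse for Noetherian rings. Infinite extensions give new examples. Jarden and Razon \cite{JR20} showed that the ring of integers $\cO_L$ is Hilbertian whenever $L$ lies in the field generated by the torsion points of an abelian variety over $\Q$. This covers all abelian extensions of $\Q$, and Theorem \ref{thm:local} gives the following.

\begin{cor}
Let $L/\Q$ be abelian, or more generally Galois with $\cO_L$ Hilbertian. Then $\cO_L$ is strongly integrally Hilbertian if and only if no prime number has both finite residue degree and infinite ramification index in $L$.
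\end{cor}

Thus the rings of integers of $\Q^{\rm ab}$ and of $\Q(\sqrt2,\sqrt3,\sqrt5,\dots)$ are integrally Hilbertian. The ring $\Z[\mu_{p^\infty}]$ is not (Example \ref{exa:val}).

\subsection{Removing the Hilbertian assumption}
By a theorem of Weissauer \cite{Wei82}, \cite[Theorem 15.4.6]{FJ08}, a Krull domain of dimension at least $2$ has a Hilbertian fraction field. The ring itself need not be Hilbertian: $\kappa[[x,y]]$ is not, for any field $\kappa$ (see \S\ref{ssec:remarks}). We show that adjoining one fraction is enough.

\begin{thm}\label{thm:weissauer}
Let $R$ be a Krull domain and $\fp$ a height-one prime that is not maximal. Every ring between $R$ and $\Frac R$ that is not contained in $R_\fp$ is Hilbertian.
\end{thm}

In a Krull domain, a nonzero element of a prime $\fm$ lies in a height-one prime contained in $\fm$. Theorems \ref{thm:local} and \ref{thm:weissauer} therefore yield a criterion with no Hilbertian assumption.

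\begin{cor}
Let $R$ be a Krull domain and $S\subset R\setminus\{0\}$ a multiplicative set that meets a prime of height at least $2$. Then $S^{-1}R$ is strongly integrally Hilbertian.
\end{cor}

Examples are $\kappa[[x,y]][1/x]$, $\Z_p[[x]][1/p]$ and $\Z((x))$. The case $R=\Z_p$ shows that $\fp$ cannot be allowed to be maximal in Theorem \ref{thm:weissauer}.

\subsection{Application to the Schinzel Hypothesis}
Following \cite[Definition 5.1]{BDK25}, $\cZ[\uY]$ is a \emph{Schinzel ring} if the following holds. Let $P_1,\dots,P_s\in\cZ[\uY][\uT]$ be irreducible in $\cQ(\uY)[\uT]$, and suppose that no nonunit of $\cZ[\uY]$ divides all values of their product on $\cZ[\uY]^k$. Then the tuples $\uM\in\cZ[\uY]^k$ whose partial degrees exceed a given bound, and for which all $P_i(\uM,\uY)$ are irreducible in $\cZ[\uY]$, are Zariski-dense.

\begin{thm}\label{thm:schinzel}
For every Hilbertian ring $\cZ$ and every $n\geq1$, the ring $\cZ[Y_1,\dots,Y_n]$ is a Schinzel ring.
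\end{thm}

This was proved for Hilbertian UFDs in \cite{BDN20b} and for integrally Hilbertian rings in \cite{BDK25}. We need no assumption on divisibility in $\cZ$. For instance, the theorem applies to every subring of a number field, to $\Z[\mu_{p^\infty}]$, and to all rings in Theorem \ref{thm:weissauer}. It is not enough that $\cQ$ be Hilbertian (\S\ref{ssec:remarks}). The more precise Theorem \ref{thm:effective} gives degree bounds and also produces prime values.

\medskip
Section \ref{sec:setup} contains the definitions, the results valid for all domains, and counterexamples. Theorems \ref{thm:main} and \ref{thm:local} are proved in Section \ref{sec:proof}, Theorem \ref{thm:weissauer} in Section \ref{sec:weissauer}, and Theorem \ref{thm:schinzel} in Section \ref{sec:schinzel}.

Throughout, the \emph{content} $\cont(P)$ of a polynomial over $\cQ$ is the $\cZ$-module generated by its coefficients. Valuations may have any rank. The ring of a valuation $w$ is $\cO_w$, and $w(P)$ is the least value of $w$ on the coefficients of $P$, with $w(0)=\infty$.

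\section{Ind-Krull domains and Hilbertian rings}\label{sec:setup}

We define our class of rings in \S\ref{ssec:prelim}. In \S\ref{ssec:content} we show that one good specialization gives a dense set of them. Necessary conditions are derived in \S\ref{ssec:necessary}, and \S\ref{ssec:counter} collects counterexamples.

\subsection{Preliminaries}\label{ssec:prelim}

\begin{defn}\label{def:indkrull}
A \emph{Krull family} for a domain $B$ is a set of valuation rings, each a localization of $B$, such that every nonzero element of $B$ is a unit in all but finitely many of them. The domain $B$ is \emph{of Krull type} \cite{Gri68} if it is the intersection of a Krull family.

We call $\cZ$ \emph{ind-Krull} if there is a set $W$ of valuations of $\cQ$ such that $\cZ=\bigcap_{w\in W}\cO_w$, and every finite subset of $\cZ$ lies in a subring $B$ for which $\{\cO_w\cap\Frac B\mid w\in W\}$ is a Krull family.
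\end{defn}

Each $\cO_w$ is then a localization of $\cZ$. An element of $\cZ$ may have positive value at infinitely many $w\in W$.

\begin{rmk}\label{rmk:examples}
(a) Krull domains and valuation rings are of Krull type.

(b) The integral closure $\cZ$ of a domain $A$ of Krull type in an algebraic extension $\cQ$ of $K=\Frac A$ is ind-Krull. Take for $W$ all extensions of the valuations $v$ defining $A$. An element of $\bigcap\cO_w$ is integral over each $\cO_v$, so its minimal polynomial has coefficients in $A$. For a finite subextension $E/K$, put $B=\cZ\cap E$. Each $\cO_v$ has finitely many extensions to $E$, and they are localizations of its integral closure \cite[Ch.~VI, \S8]{Bou}, hence of $B$. Since every nonzero element of $B$ divides a nonzero element of $A$, we get a Krull family for $B$.

(c) The integral closure of a Noetherian domain is Krull (Mori--Nagata). By (b), a domain integral over a Noetherian domain is admissible.

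(d) An integrally closed ring $\cZ\subset\overline\Q$ is ind-Krull. Take all valuations that are nonnegative on $\cZ$, and the Dedekind domains $B=\cZ\cap E$, for number fields $E\subset\cQ$.
\end{rmk}

\subsection{Specializations with prescribed content}\label{ssec:content}
The next result combines restriction to a line with the periodicity argument of \cite[Lemma 2.1]{BDKN22}, which is credited there to Frenkel and Pelik\'an.

\begin{prop}\label{prop:content}
Let $\cZ$ be Hilbertian, let $P_1,\dots,P_s$ be a Hilbert family with product $P$, and let $\ut_0\in\cZ^k$ satisfy $P(\ut_0,\uY)\neq0$. For $I\subset\{1,\dots,s\}$ put $P_I=\prod_{i\in I}P_i$. Then the $\ut\in H$ such that
\[
\cont P_I(\ut,\uY)=\cont P_I(\ut_0,\uY)\quad\text{for all } I
\]
are Zariski-dense.
\end{prop}

\begin{proof}
Let $g\in\cQ[\uT]$ be nonzero; we look for such a $\ut$ with $g(\ut)\neq0$. Take new indeterminates $U$ and $\underline V=(V_1,\dots,V_k)$. The polynomial $P_i(\ut_0+U\underline V,\uY)$ is irreducible in $\cQ[U^{\pm1},\underline V,\uY]$, by a change of variables, and is not divisible by $U$. So it is irreducible in $\cQ[U,\underline V,\uY]$. Specializing $\underline V$, we find $\underline v\in\cZ^k$ such that the polynomials $f_i=P_i(\ut_0+U\underline v,\uY)$ form a Hilbert family with parameter $U$, and $g(\ut_0+U\underline v)\neq0$.

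By Gauss's lemma, the coefficients in $\cZ[U]$ of $f_I=\prod_{i\in I}f_i$ are coprime in $\cQ[U]$. Hence the ideal they generate in $\cZ[U]$ contains a nonzero $\delta\in\cZ$, which we may take independent of $I$. For every $u\in\cZ$, the polynomials $f_I(\delta u,\uY)$ and $f_I(0,\uY)$ are congruent modulo $\delta$, and both contents contain $\delta$. The contents are therefore equal.

Finally, for infinitely many $u\in\cZ$ all $f_i(\delta u,\uY)$ are irreducible in $\cQ[\uY]$. For all but finitely many of these, $\ut=\ut_0+\delta u\underline v$ satisfies $g(\ut)\neq0$.
\end{proof}

\subsection{Consequences of strong integral Hilbertianity}\label{ssec:necessary}

\begin{prop}\label{prop:necessary}
Let $\cZ$ be any strongly integrally Hilbertian domain.
\begin{itemize}
\item[(a)] $\cZ$ is Hilbertian, is integrally closed and satisfies {\rm (F)}.
\item[(b)] Every localization $S^{-1}\cZ$ is strongly integrally Hilbertian.
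\end{itemize}
\end{prop}

\begin{proof}
(a) By definition $\cZ$ is Hilbertian, hence infinite. Given $q$, choose $t_0\in\cZ$ with $\delta=t_0^q-t_0\neq0$. Definition \ref{def:main}(c), applied to $\delta Y+T^q-T$, provides a value $t_1$, and (F) holds with $\Sigma_q=\{t_0,t_1\}$.

Let $u\in\cQ$ be a root of a monic polynomial of degree $k$ over $\cZ$. Choose a nonzero $c\in\cZ$ with $c\cZ[u]\subset\cZ$. Apply the definition to
\[
P=c^2Y+c\,(T_1+T_2u+\dots+T_ku^{k-1}).
\]
We obtain $x\in\cZ[u]$ such that every divisor of $c^2Y+cx$ divides all elements of $c\cZ[u]$. Considering the divisor $c/y$ for $y\neq0$, we see that
\begin{equation}\label{eq:conductor}
y\in\cZ[u]\ \text{ and }\ xy\in\cZ\quad\Longrightarrow\quad y\cZ[u]\subset\cZ.
\end{equation}
Write $x^m+a_1x^{m-1}+\dots+a_m=0$ with $a_j\in\cZ$, and put $y_j=x^j+a_1x^{j-1}+\dots+a_j$. Then $y_m=0$ and $xy_{j-1}=y_j-a_j$. By \eqref{eq:conductor} and descending induction, $y_j\cZ[u]\subset\cZ$ for all $j$. Since $y_0=1$, we get $u\in\cZ$.

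(b) Put $\cZ'=S^{-1}\cZ$. We recall from \cite[\S I.2]{CC97} why a polynomial $g\in\cQ[T]$ with $g(\cZ)\subset\cZ'$ satisfies $g(\cZ')\subset\cZ'$. Argue by induction on $m=\deg g$. For $b\in S$, the polynomial $b^mg(T)-g(bT)$ has smaller degree and maps $\cZ$ into $\cZ'$. Evaluating it at $t/b$, with $t\in\cZ$, gives $g(t/b)\in\cZ'$. The same statement in $k$ variables follows, one variable at a time.

Up to factors in $S$, a Hilbert family over $\cZ'$ is one over $\cZ$. Let $\ut$ be as in Definition \ref{def:main}(c) for $\cZ$. If $a$ divides $P(\ut,\uY)$ over $\cZ'$, then $a/b$ divides it over $\cZ$ for some $b\in S$. So $a/b$ is a fixed divisor over $\cZ$, and the coefficients of $P/a$ in $\cQ[\uT]$ map $\cZ^k$ into $\cZ'$. By the preceding paragraph, $a$ is a fixed divisor over $\cZ'$.
\end{proof}

\subsection{Rings that are not integrally Hilbertian}\label{ssec:counter}

\begin{exa}\label{exa:val}
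Let $\cO$ be a valuation ring with residue field $\F_q$ and nonprincipal maximal ideal $\fm$. Take $P=\delta Y+T^q-T$ with $0\neq\delta\in\fm$. The content of each $P(t,Y)$ is a proper principal ideal. A nonunit fixed divisor would divide every $t\in\fm$, and so generate $\fm$. Thus $\cO$ is not integrally Hilbertian. A ring of this kind appears in \cite[\S2.4.2]{BDKN22}.

Similarly, over $\Z[\mu_{p^\infty}]$ each specialization of $pY+T^p-T$ is divisible by some $1-\zeta_{p^m}$. A nonunit fixed divisor would divide $p$, hence have positive value at the unique prime above $p$. The choices $t=1-\zeta_{p^m}$, with $m$ large, exclude this.
\end{exa}

\begin{exa}\label{exa:bezout}
The B\'ezout domain $\cZ=\Z+U\Q[U]$ is Hilbertian, as is every domain whose fraction field is a rational function field \cite[Theorem 4.6]{BDN20b}. It satisfies (F) because $\cZ/(2^q-2)$ is finite. The polynomial $P=UY+5T+2$ has no nonunit fixed divisor, since one would divide $2$ and $7$. Yet $P(t,Y)$ is divisible by the integer $5t(0)+2\neq0,\pm1$, for every $t\in\cZ$.

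Over the UFD $\Z[U]$, the same polynomial has no fixed prime ideal divisor, while the content of $P(t,Y)$ is always a proper ideal. This answers negatively the question on the primality type ${\rm Spec}^\ast$ in \cite[Remark 2.19(b)]{BDK25}.
\end{exa}

The second case in the next proof adapts the idea of \cite[Proposition 2.8]{BDKN22}.

\begin{lem}\label{lem:nonnormal}
A Noetherian domain $\cZ$ that is not integrally closed has a localization that is not integrally Hilbertian.
\end{lem}

\begin{proof}
Choose a ring $\cZ\subsetneq\cZ'\subset\cQ$, finite over $\cZ$, and an associated prime $\fp$ of $\cZ'/\cZ$. Let $R=\cZ_\fp$, with maximal ideal $\fm\neq0$ and residue field $\kappa$. There is $u\in\cQ\setminus R$, integral over $R$, with $u\fm\subset R$. The inverse of an element of $\fm$ is never integral, so $u\fm\subset\fm$. Hence $\fm$ is an ideal of $R'=R[u]$, contained in its Jacobson radical, and $2\leq\dim_\kappa R'/\fm<\infty$.

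\smallskip\noindent\emph{Case 1: $R'$ has a unit $\varepsilon\notin R$.}
Let $a$ be an irreducible element of $R$. Put $e(T)=1-T+\varepsilon T$, and let $N(T)\in R[T]$ lift the norm of $e(T)$ from $(R'/\fm)[T]$ to $\kappa[T]$. Consider
\[
P=a^2Y+aN(T)e(T)\in R[T,Y].
\]
If $N(t)\in\fm$, then $a$ divides $P(t,Y)$. Otherwise $e(t)$ is a unit of $R'$, and $ae(t)\in\fm$ divides $P(t,Y)$, as $a/e(t)\in\fm$. On the other hand, $N(0)$ and $N(1)$ are units, so a nonunit fixed divisor would divide $a$ and $a\varepsilon$. Since $a$ is irreducible, this would give $\varepsilon\in R$.

\smallskip\noindent\emph{Case 2: all units of $R'$ lie in $R$.}
Then $(R'/\fm)^\times=\kappa^\times$. So $R'/\fm$ is reduced, is a product of at least two fields, and each of these is $\F_2$. Let $\varepsilon\in R'$ lift a nontrivial idempotent. We have $\fm=\varepsilon\fm+(1-\varepsilon)\fm$ and $\fm\neq\fm^2$. After possibly replacing $\varepsilon$ by $1-\varepsilon$, there is $b\in\fm$ with $a=\varepsilon b\notin\fm^2$; thus $a$ is irreducible. Consider
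\[
P=abY+a(1-\varepsilon T)\in R[T,Y].
\]
For $t\in\fm$, the element $a$ divides $P(t,Y)$. For $t\in1+\fm$ we have $\varepsilon(1-\varepsilon t)\in\fm$, so $b$ divides $P(t,Y)$. A nonunit fixed divisor would divide $a$ and $a(1-\varepsilon)$, again giving $\varepsilon\in R$, which is false.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:local}}\label{sec:proof}

In \S\ref{ssec:reduction} we reduce Theorem \ref{thm:main} to two lemmas, which are proved in \S\ref{ssec:test} and \S\ref{ssec:merge}. Theorem \ref{thm:local} is deduced in \S\ref{ssec:local}.

\subsection{Reduction of the proof of Theorem \ref{thm:main}}\label{ssec:reduction}
The first lemma provides one finite test set for all valuations. The second replaces two specializations by one that is at least as good as both. For PIDs and one parameter, the latter follows from the gcd stability theorem of \cite{BDN20a}.

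\begin{lem}\label{lem:test}
Let $\cZ$ be an infinite domain satisfying {\rm (F)}, and let $D\geq1$. There is a finite set $\Sigma\subset\cZ$ such that
\[
w(g(t))\geq\min_{\sigma\in\Sigma}w(g(\sigma))
\]
for all $t\in\cZ$, all $g\in\cQ[T]$ of degree at most $D$, and all valuations $w$ whose ring is a localization of $\cZ$.
\end{lem}

\begin{lem}\label{lem:merge}
Let $\cZ$ be Hilbertian and ind-Krull, with $W$ as in Definition \ref{def:indkrull}. Let $P$ be the product of a Hilbert family, and let $\ut_1,\ut_2\in\cZ^k$ with $P(\ut_1,\uY)\neq0$. Then there is $\ut\in\cZ^k$ with $P(\ut,\uY)\neq0$ and
\[
w(P(\ut,\uY))\leq\min\bigl(w(P(\ut_1,\uY)),\,w(P(\ut_2,\uY))\bigr)\quad\text{for all } w\in W.
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming the lemmas]
Necessity is Proposition \ref{prop:necessary}(a). Conversely, an integrally closed admissible $\cZ$ is ind-Krull; assume it is Hilbertian and satisfies (F). Let $P$ be the product of a Hilbert family, let $D\geq1$ bound its degree, and take $\Sigma$ from Lemma \ref{lem:test}. Applying that lemma to one parameter at a time gives
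\[
w(P(\ut,\uY))\geq\min_{\underline\sigma\in\Sigma^k}w(P(\underline\sigma,\uY))\qquad(\ut\in\cZ^k,\ w\in W).
\]
Start from any point where $P$ is nonzero, and apply Lemma \ref{lem:merge} once for each $\underline\sigma\in\Sigma^k$. We obtain $\ut_0$ with $P(\ut_0,\uY)\neq0$ and $w(P(\ut_0,\uY))\leq w(P(\ut,\uY))$ for all $\ut$ and $w$. Since $\cZ=\bigcap\cO_w$, every divisor of $P(\ut_0,\uY)$ is a fixed divisor. Divisors depend only on the content, so Proposition \ref{prop:content} concludes the proof.
\end{proof}

Both lemmas use the following estimate. Let $a\neq0$ with $w(a)>0$. The Vandermonde determinant of $1,a,\dots,a^D$ has value $\sum_{0\leq i<j\leq D}i\,w(a)\leq D^3w(a)$. By Cramer's rule, every nonzero polynomial $g$ of degree at most $D$ satisfies
\begin{equation}\label{eq:vdm}
\min_{0\leq i\leq D}w(g(a^i))<w(g)+Nw(a),\qquad\text{where } N=D^3+1.
\end{equation}
This remains true if the coefficients of $g$ are polynomials in $\uY$.

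\subsection{Proof of Lemma \ref{lem:test}}\label{ssec:test}
Enlarge each $\Sigma_q$ so that it contains some $\sigma$ with $\sigma^q\neq\sigma$. Put $X_0=\{0,1\}\cup\bigcup_{q\leq D}\Sigma_q$, and let $X_{m+1}$ consist of all sums, differences and products of two elements of $X_m$. The increasing union $A$ of the finite sets $X_m$ is a ring. In any quotient of $A$, the images of the $X_m$ grow strictly until they fill the quotient. So the image of $X_m$ is the whole quotient or has more than $m$ elements. We take $\Sigma=X_m$ with $m=D^N$.

Let $\cO_w=\cZ_\fp$. We first check that
\begin{equation}\label{eq:Fw}
w(t^q-t)\geq\min_{\sigma\in\Sigma_q}w(\sigma^q-\sigma)\qquad(t\in\cZ).
\end{equation}
Let $b$ be one of the $\sigma^q-\sigma$ of least value. For some $c\in\cZ\setminus\fp$, the element $b/c$ divides all $\sigma^q-\sigma$ with $\sigma\in\Sigma_q$. By (F) it divides $t^q-t$, which gives \eqref{eq:Fw}.

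We may assume $w(g)=0$. If the image of $A$ in $\cZ/\fp$ has more than $D$ elements, so does the image of $\Sigma$. Then $w(g(\sigma))=0$ for some $\sigma\in\Sigma$, and we are done.

Otherwise the image of $A$ is a field $\F_q$ with $q\leq D$. The right side of \eqref{eq:Fw} is then positive, so $\cZ/\fp=\F_q$. For $t\in\fp$ we have $w(t^q-t)=w(t)$, so \eqref{eq:Fw} also shows that $\fp\cO_w$ is generated by a nonzero $\pi\in A$. Thus $A$ maps onto $\cO_w/\pi^N\cO_w$. This ring has $q^N\leq m$ elements, so $\Sigma$ maps onto it too. Consequently every value of $w(g(t))$ below $Nw(\pi)$ is taken on $\Sigma$. By \eqref{eq:vdm} with $a=\pi$, there is such a value, and the lemma follows. \qed

\subsection{Proof of Lemma \ref{lem:merge}}\label{ssec:merge}
We first treat finitely many valuations, which need not be discrete or independent. This takes the place of the nonvanishing approximation property of \cite[\S3]{BDK25}.

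\begin{lem}\label{lem:approx}
Let $w_1,\dots,w_r$ be nontrivial valuations whose rings are localizations of a domain $B$, and let $f\in B[U,\uY]$ be nonzero. There is $u\in B$ such that
\[
w_i(f(u,\uY))\leq\min\bigl(w_i(f(0,\uY)),\,w_i(f(1,\uY))\bigr)\qquad(i=1,\dots,r).
\]
\end{lem}

\begin{proof}
Write $\cO_{w_i}=B_{\fp_i}$, and let $D\geq1$ bound $\deg_Uf$. If $\fp_j\subset\fp_i$, the inequality for $w_i$ implies the one for $w_j$. So we may assume the $\fp_i$ pairwise incomparable. Number them so that $B/\fp_i$ is finite exactly for $i\leq r'$. These $r'$ primes are maximal. We can therefore successively choose nonzero elements $a_i\in\fp_i$, for $i\leq r'$, with $a_i$ comaximal with $a_1,\dots,a_{i-1}$ and with every $\fp_j$, $j\neq i$.

For $i\leq r'$, let $u_i$ minimize $w_i(f(u,\uY))$ over $u\in\{0,1,a_i,\dots,a_i^D\}$. By \eqref{eq:vdm}, every $u\equiv u_i\pmod{a_i^N}$ gives the same value. By the Chinese remainder theorem, the inequalities for $i\leq r'$ hold on a whole class $u_0+\omega B$, where $\omega=\prod_{i\leq r'}a_i^N$.

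For $j>r'$, the value $w_j(f(u,\uY))$ equals its lower bound $w_j(f)$ unless $u$ lies in one of at most $D$ classes modulo $\fp_j$. As $\omega\notin\fp_j$, the $b\in B$ for which $u_0+\omega b$ lies in such a class form at most $D$ cosets of $\fp_j$. A group is never a finite union of cosets of subgroups of infinite index \cite{Neu54}. Hence some $u_0+\omega b$ satisfies all the inequalities.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:merge}]
We may assume $P(\ut_2,\uY)\neq0$. The coefficients of $P$ in $\cQ[\uT]$ are coprime, so their common zero set $X\subset\overline\cQ{}^{\,k}$ is empty or of codimension at least $2$. It does not contain $\ut_1$, and the union of the lines joining $\ut_1$ to points of $X$ is not Zariski-dense. By Proposition \ref{prop:content}, we can move $\ut_2$ outside this union without changing $\cont P(\ut_2,\uY)$.

The coefficients in $\cZ[U]$ of $f=P(\ut_1+U(\ut_2-\ut_1),\uY)$ now have no common root in $\overline\cQ$. So some nonzero $\delta\in\cZ$ lies in $\cont f(u,\uY)$ for every $u\in\cZ$. In particular $f(u,\uY)\neq0$, and $w(f(u,\uY))=0$ whenever $w(\delta)=0$.

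Take a subring $B$ as in Definition \ref{def:indkrull} containing $\delta$ and the coefficients of $f$. The $w\in W$ with $w(\delta)>0$ induce only finitely many valuation rings of $\Frac B$. Apply Lemma \ref{lem:approx} to these, and put $\ut=\ut_1+u(\ut_2-\ut_1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}\label{ssec:local}
Proposition \ref{prop:necessary}(b) gives (i)$\Rightarrow$(ii). Integrally Hilbertian rings are Hilbertian \cite[Proposition 2.14]{BDK25}, so (ii)$\Rightarrow$(iii) follows from Lemma \ref{lem:nonnormal} and Example \ref{exa:val}.

For (iii)$\Rightarrow$(i), it suffices by Theorem \ref{thm:main} to check (F). We may assume that $\cZ$ is not Noetherian. It is then the integral closure of an infinite domain $A$ of Krull type in a normal extension $\cQ$ of $K=\Frac A$. Use the notation of Remark \ref{rmk:examples}(b).

Given $q$, choose $t_0\in A$ with $\delta=t_0^q-t_0\neq0$. For each of the finitely many $v$ with $v(\delta)>0$, fix an extension $w$. The function $w(t^q-t)$ attains a minimum on $\cZ$, say at $t_v$. Indeed, either it takes the value $0$, or the residue field is finite and (iii) lets us take for $t_v$ a generator of the maximal ideal of $\cO_w$.

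Let $\Sigma_q$ consist of $t_0$ and the $K$-conjugates of the $t_v$. The group ${\rm Aut}(\cQ/K)$ preserves $\cZ$ and is transitive on the extensions of each $v$. So for every $w\in W$, the minimum of $w(t^q-t)$ over $\cZ$ is attained on $\Sigma_q$. Since $\cZ=\bigcap\cO_w$, this proves (F). \qed

\section{Hilbertian overrings of Krull domains: Proof of Theorem \ref{thm:weissauer}}\label{sec:weissauer}

We follow Weissauer's nonstandard form of Runge's method (\cite{Wei82}, \cite[Chapter 15]{FJ08}; see also \cite{FP13}). The additional task is to keep the specializations inside the ring. We do this with powers of a single element, chosen in \S\ref{ssec:x} before the auxiliary curve of \S\ref{ssec:curve} is known.

\subsection{Setup of the proof}
Put $K=\Frac R$, and write $v_\fq$ for the normalized valuation at a height-one prime $\fq$. It suffices to show that $R[u]$ is Hilbertian for every $u\in K$ with $v_\fp(u)<0$. Having a discrete valuation, $K$ is imperfect if its characteristic is positive. By the standard reductions \cite[Proposition 4.2]{BDN20b} and \cite[\S13.1]{FJ08}, it is enough to prove the following.
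\begin{itemize}
\item[($*$)] \emph{Let $f_1,\dots,f_r\in K[T,X]$ be absolutely irreducible, and monic, separable and of degree at least $2$ in $X$. Then for infinitely many $t\in R[u]$, no $f_i(t,X)$ has a root in $K$.}
\end{itemize}
Suppose that ($*$) fails. After translating $T$ by an element of $R$, each $f_i(0,X)$ is separable.

Let $S$ be the finite set of $\fq$ with $v_\fq(u)<0$. Choose $\mu\in R$ that is a nonzero nonunit modulo $\fp$, and a nonzero $\pi\in\fp$ outside the other primes of $S$. By the approximation theorem for Krull domains \cite[Ch.~VII, \S1]{Bou}, there is $\eta\in K$ with $v_\fp(\eta)=-1$ and $v_\fq(\eta)\geq0$ for all $\fq\neq\fp$.

Let $K_0$ be a subfield generated by finitely many elements of $R$ and containing $u,\mu,\pi,\eta$ and the coefficients of the $f_i$. Then $R_0=R\cap K_0$ is infinite, with fraction field $K_0$.

\subsection{Choice of the specializations}\label{ssec:x}
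Put $\fp^{(m)}=\{a\in R\mid v_\fp(a)\geq m\}$.

\begin{claim}\label{claim:x}
There is $x\in R_0$, in no prime of $S$, such that each nonzero $\delta\in R_0$ lies in $x^mR+\fp^{(m)}$ for only finitely many $m$.
\end{claim}

\begin{proof}
Take a valuation $\nu$ of $\Frac(R/\fp)$ that is nonnegative on $R/\fp$ and positive at $\mu$. We apply it to elements of $R$ through their residues. The fraction field of $R_0/(\fp\cap R_0)$ has finite transcendence degree over its prime field, so $\nu$ has finite rank on it. Among the convex subgroups generated by one value $\nu(b)$, $b\in R_0\setminus\fp$, there is thus a largest, and it is nonzero. Let $x_0\in R_0\setminus\fp$ give this subgroup. Then each $b\in R_0\setminus\fp$ satisfies $\nu(b)<m\nu(x_0)$ for large $m$. By prime avoidance, $x_0R_0+\pi R_0$ contains an element $x$ in no prime of $S$. We have $\nu(x)\geq\nu(x_0)$.

Suppose that $\delta=x^ma+b$ with $a\in R$, $b\in\fp^{(m)}$ and $m>e=v_\fp(\delta)$. Then $v_\fp(a)=e$. Hence $\eta^ea\in R$, $\eta^eb\in\fp$ and $\eta^e\delta\in R_0\setminus\fp$. It follows that $\nu(\eta^e\delta)\geq m\nu(x_0)$, which fails for large $m$.
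\end{proof}

Set $t_m=(xu)^m\in R[u]$ for $m\geq1$. These elements are distinct, since $v_\fp(xu)<0$.

\begin{claim}\label{claim:root}
If $g\in R[T]$ and $g(t_m)=0$, then all coefficients of $g$ lie in $x^mR+\fp^{(m)}$.
\end{claim}

\begin{proof}
Write $g=(T-t_m)h$ with $h\in K[T]$. By Gauss's lemma at each $\fq$, both $h$ and $t_mh$ are in $R[T]$. In particular $v_\fp(h)\geq m$. Also $u^mh\in R[T]$: use $v_\fq(x)=0$ for $\fq\in S$, and $v_\fq(u)\geq0$ otherwise. The claim follows from $g=Th-x^m(u^mh)$.
\end{proof}

\subsection{An auxiliary curve}\label{ssec:curve}
For $a\in K_0^\times$, let $\Omega_a$ be the splitting field of $\prod_if_i(aT,X)$ over $\overline{K_0}(T)$, in a fixed algebraic closure.

\begin{claim}\label{claim:disjoint}
If $E/\overline{K_0}(T)$ is finite Galois, then $\Omega_a\cap E=\overline{K_0}(T)$ for all but finitely many $a$.
\end{claim}

\begin{proof}
Choose $\overline{K_0}$-isomorphisms $\iota_a:\Omega_1\to\Omega_a$ with $\iota_a(T)=aT$. Both $\Omega_1$ and $E$ have finitely many subfields containing $\overline{K_0}(T)$. If the claim fails, one such subfield $\Omega'\subset\Omega_1$, of degree at least $2$, has the same image under infinitely many $\iota_a$. The maps $\iota_b^{-1}\iota_a$ then give infinitely many automorphisms of $\Omega'/\overline{K_0}$ that multiply $T$ by a constant. They permute the zeros and poles of $T$. There are at least three of these, because $\Omega_1$ is unramified above $T=0$. But only finitely many automorphisms of a smooth projective curve preserve a given finite set of at least three points.
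\end{proof}

Let $S'$ be the finite set of $\fq$ with $v_\fq(xu)>0$. Let $\gamma$ be the degree of the splitting field of $\prod_if_i(0,X)$ over $K_0$, and fix $\ell$ with $2^\ell>\gamma|S'|$. By Claim \ref{claim:disjoint}, there are nonzero $a_1,\dots,a_\ell\in R_0$ such that $\Omega_{a_1},\dots,\Omega_{a_\ell}$ are linearly disjoint over $\overline{K_0}(T)$.

Since ($*$) fails, there are indices $i_1,\dots,i_\ell$ and an infinite set $\mathcal M\subset\N$ such that $f_{i_j}(a_jt_m,X)$ has a root $\xi_{j,m}\in K$ for all $j$ and all $m\in\mathcal M$. Consider
\[
C=K_0[T,X_1,\dots,X_\ell]\big/\bigl(f_{i_1}(a_1T,X_1),\dots,f_{i_\ell}(a_\ell T,X_\ell)\bigr).
\]
This ring is free of finite rank at least $2^\ell$ over $K_0[T]$. It is a domain, by absolute irreducibility and linear disjointness. So $F=\Frac C$ is a function field of one variable over $K_0$. The algebra $C/TC$ is a product of fields of degree at most $\gamma$, so it has more than $|S'|$ maximal ideals. Hence \emph{$T$ has more than $|S'|$ distinct zeros among the places of $F/K_0$.}

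\subsection{End of the proof}
Fix a nonprincipal ultrafilter on $\mathcal M$; ``almost all'' refers to it. The points $(t_m,\xi_{1,m},\dots,\xi_{\ell,m})$ define a $K_0$-homomorphism from $C$ to the ultrapower of $K$. It is injective on $K_0[T]$ because the $t_m$ are distinct. As $C$ is a domain integral over $K_0[T]$, it is injective on $C$ and extends to $F$. Write it as $z\mapsto(z_m)_m$.

For $\fq\in S'$, the set
\[
\{z\in F\mid\text{there is $c\in\N$ with $v_\fq(z_m)\geq-c$ for almost all $m$}\}
\]
is a valuation ring of $F$ containing $K_0$, possibly $F$ itself. Some zero of $T$ has a valuation ring different from all of these. By Riemann--Roch, there is a nonconstant $z\in F$ having this place as its only pole. Then $z$ belongs to each of the rings above, and is integral over $K_0[1/T]$.

After multiplying $z$ by a nonzero element of $R_0$, we may assume it integral over $R_0[1/T]$. For almost all $m$, the element $z_m$ is then integral over $R[1/t_m]$, so $v_\fq(z_m)\geq0$ for every $\fq\notin S'$. Write $u=u_1/u_2$ with $u_1,u_2\in R_0$. The element $xu_1$ lies in every prime of $S'$. Multiplying $z$ by a power of it, we get $z_m\in R$ for almost all $m$.

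Let $G\in R_0[X,T]$ be irreducible over $K_0$ with $G(z,T)=0$. It has positive degree in $T$, as $z$ is nonconstant. Its coefficients as a polynomial in $T$ are therefore coprime in $K_0[X]$, and the ideal they generate in $R_0[X]$ contains a nonzero $\delta\in R_0$. For almost all $m$, the polynomial $G(z_m,T)\in R[T]$ vanishes at $t_m$, and its coefficients generate an ideal of $R$ containing $\delta$. By Claim \ref{claim:root}, $\delta\in x^mR+\fp^{(m)}$ for infinitely many $m$. This contradicts Claim \ref{claim:x}. \qed

\section{Polynomial Schinzel rings over Hilbertian rings}\label{sec:schinzel}

We state the effective form of Theorem \ref{thm:schinzel} in \S\ref{ssec:effective}, discuss its sharpness in \S\ref{ssec:remarks}, and give the proofs in \S\ref{ssec:pf-schinzel}.

\subsection{Effective statement}\label{ssec:effective}
For $\ud\in\N^n$, let $|\ud|$ be the sum of its entries. Let $\Pol_{\ud}$ be the set of polynomials in $\cZ[\uY]$ with partial degrees bounded by $\ud$, viewed as an affine space through the coefficients.

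\begin{thm}\label{thm:effective}
Let $\cZ$ be Hilbertian. Let $P_1,\dots,P_s\in\cZ[\uT,\uY]$ be nonzero, of total degree at most $e$ in $\uY$ and of degree at most $r_j$ in $T_j$. Let $\ud_1,\dots,\ud_k\in\N^n$ satisfy
\begin{equation}\label{eq:degrees}
|\ud_j|>e+\sum_{l<j}r_l\,|\ud_l|\qquad(j=1,\dots,k).
\end{equation}
Then for $\uM$ in a Zariski-dense subset of $\Pol_{\ud_1}\times\dots\times\Pol_{\ud_k}$, the following hold for every $i$.
\begin{itemize}
\item[(a)] $\cont P_i(\uM,\uY)=\cont P_i$.
\item[(b)] Every factorization of $P_i(\uM,\uY)$ in $\cZ[\uY]$ is obtained by substituting $\uM$ in a factorization of $P_i$ in $\cZ[\uT,\uY]$.
\item[(c)] If $P_i$ is irreducible (resp.\ prime) in $\cZ[\uT,\uY]$, then $P_i(\uM,\uY)$ is irreducible (resp.\ prime) in $\cZ[\uY]$.
\end{itemize}
\end{thm}

\subsection{Remarks}\label{ssec:remarks}

(a) For $k=1$, condition \eqref{eq:degrees} becomes $|\ud|>\max_i\deg_{\uY}P_i$. In \cite[Theorem 5.3(c)]{BDK25} this bound is obtained for near UFDs. For other integrally Hilbertian rings, the maximum is replaced there by the sum.

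\smallskip\noindent
(b) \emph{For $k=n=1$, the bound $d>e$ is optimal for every $e$.} Let $V$ be the $\F_2$-span of indeterminates $a_0,\dots,a_{e+1}$. Take a further indeterminate $b_L$ for each hyperplane $L\subset V$, and let $F$ be the field generated by all these indeterminates. Let $V'$ be the $\F_2$-span of the elements $b_L$ and $h/b_L$, $h\in L$. Put
\[
\cZ=\F_2+xV'+x^2F[x],\qquad P=x^2\,(a_{e+1}T+a_0+a_1Y+\dots+a_eY^e).
\]
The ring $\cZ$ is Hilbertian, since its fraction field is $F(x)$.

The polynomial $P$ is irreducible over $\cQ$. A nonunit of $\cZ$ dividing it would be $cx^2$ with $c\in F^\times$, or $cx$ with $0\neq c\in V'$. The first requires all $a_i/c\in\F_2$, which is impossible. The second requires all $a_i/c\in V'$. Then $c$ is a unit in the ring of Laurent polynomials in the $b_L$ over $\F_2(a_0,\dots,a_{e+1})$, so $c=b_L$ or $c=h/b_L$. In both cases all $a_i$ lie in $L$, a contradiction. Thus $P$ is irreducible in $\cZ[T,Y]$.

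If $\deg M\leq e$, then $P(M,Y)$ has $e+1$ coefficients, all in $x^2V+x^3F[x]$. They therefore lie in $x^2L+x^3F[x]$ for some hyperplane $L$. So $xb_L$ divides $P(M,Y)$ with a nonunit quotient, and $P(M,Y)$ is reducible.

\smallskip\noindent
(c) \emph{A Hilbertian fraction field does not suffice, even for a UFD.} Take $\cZ=\kappa[[x,y]]$ and $P=xT+Y^2-Y$, which satisfies the assumptions in the definition of a Schinzel ring. For every $M\in\cZ[Y]$, the polynomial $P(M,Y)$ has degree at least $2$, and has a root in $\cZ$ by Hensel's lemma. So $\cZ[Y]$ is not a Schinzel ring, and $\cZ$ is not Hilbertian. The latter fact is well known \cite[Example 15.5.6]{FJ08}.

\subsection{Proofs}\label{ssec:pf-schinzel}
The generic substitution below comes from \cite[Lemma 2.1]{BDN20b}. Kronecker's substitution is used in \cite[\S6.1]{BDK25} to exclude fixed divisors. Here it serves as the base point for Proposition \ref{prop:content}, which makes integral Hilbertianity unnecessary.

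\begin{proof}[Proof of Theorem \ref{thm:effective}]
Put $\uM_0=(\uY^{\ud_1},\dots,\uY^{\ud_k})$. Substituting $\uM_0$ sends the monomials $\uT^\alpha\uY^\beta$ with $\alpha_j\leq r_j$ and $|\beta|\leq e$ to distinct monomials. Indeed, by \eqref{eq:degrees} the total degree of the image determines $\alpha$, and the image then determines $\beta$. Hence, if $D$ divides some $P_i$ in $\cQ[\uT,\uY]$, then $D(\uM_0,\uY)$ has the same nonzero coefficients as $D$, and is nonconstant if $D$ is.

Let $F_1,\dots,F_m$ be the irreducible factors of $P_1\cdots P_s$ in $\cQ[\uT,\uY]$, listed with multiplicity and scaled to have coefficients in $\cZ$. The case $m=0$ is trivial. Let $\uM_\Lambda$ be the generic element of $\prod_j\Pol_{\ud_j}$, with indeterminate coefficients $\Lambda$, and let $\underline\lambda$ be the tuple of its constant terms. The substitution $\underline\lambda\mapsto\uM_\Lambda$ defines an automorphism of $\cQ[\Lambda,\uY]$, so each $F_j(\uM_\Lambda,\uY)$ is irreducible there. It has positive degree in $\uY$, as one sees at $\uM_0$.

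Apply Proposition \ref{prop:content} to this Hilbert family, with base point $\uM_0$. For a Zariski-dense set of $\uM$, all $F_j(\uM,\uY)$ are irreducible in $\cQ[\uY]$, and
\begin{equation}\label{eq:cont}
\cont D(\uM,\uY)=\cont D(\uM_0,\uY)=\cont D
\end{equation}
for every divisor $D$ of a $P_i$ in $\cQ[\uT,\uY]$. This gives (a).

Suppose $P_i(\uM,\uY)=GG'$ in $\cZ[\uY]$. By unique factorization in $\cQ[\uY]$, we have $G=D(\uM,\uY)$ and $G'=D'(\uM,\uY)$ for a factorization $P_i=DD'$ in $\cQ[\uT,\uY]$. By \eqref{eq:cont}, $D$ and $D'$ have coefficients in $\cZ$. The same argument applies to any number of factors, which proves (b).

The polynomial $P_i(\uM,\uY)$ is nonconstant or equal to $P_i$, so (b) gives the statement on irreducibility in (c). For primality, the case of constant $P_i$ is clear. Otherwise, combine (a) with the following criterion (compare \cite{Tan72}):
\begin{quote}
A nonconstant $D\in\cZ[\underline X]$ is prime if and only if it is irreducible in $\cQ[\underline X]$ and every $a\in\cQ$ with $a\cont(D)\subset\cZ$ lies in $\cZ$.
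\end{quote}
If $D$ is prime, then $D\cQ[\underline X]$ is a prime ideal contracting to $D\cZ[\underline X]$, and both conditions follow. Conversely, let $G\in\cQ[\underline X]$ with $DG\in\cZ[\underline X]$. The Dedekind--Mertens lemma gives $\cont(D)^{h+1}\cont(G)=\cont(D)^h\cont(DG)\subset\cZ$ for some $h$. Using the second condition $h+1$ times, we get $\cont(G)\subset\cZ$. So $D\cZ[\underline X]$ is the contraction of the prime ideal $D\cQ[\underline X]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:schinzel}]
Let $P_1,\dots,P_s$ be as in the definition of a Schinzel ring. If $P_i$ is a product of two elements of $\cZ[\uT,\uY]$, one of them lies in $\cZ[\uY]$. It divides all values of $P_1\cdots P_s$, so it is a unit. Thus each $P_i$ is irreducible in $\cZ[\uT,\uY]$.

Choose $\ud_1,\dots,\ud_k$ satisfying \eqref{eq:degrees}, with all entries above the given bound. Let $G\in\cQ[\uY][\uT]$ be nonzero. The automorphism above shows that $G(\uM_\Lambda,\uY)\neq0$. So the conditions that $G(\uM,\uY)\neq0$ and that each $M_j$ has partial degrees exactly $\ud_j$ define a nonempty open subset of $\prod_j\Pol_{\ud_j}$. It meets the dense set of Theorem \ref{thm:effective}, which proves the required density in $\cZ[\uY]^k$.
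\end{proof}

\end{document}
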